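\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

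\title{Coronas of Separable Simple $C^*$-Algebras Are Not Perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L05, 46L30. Secondary: 47L80}
\keywords{Perfect $C^*$-algebras, Calkin algebra, corona algebras, pure states, pure extension property}

\begin{abstract}
A unital $C^*$-algebra $\A$ is perfect, in the sense of Akemann and Shultz, if it contains every element $b$ of the atomic part of $\A^{**}$ for which $b$, $b^*b$, and $bb^*$ are continuous on the pure states. We prove in ZFC that the Calkin algebra is not perfect. More generally, no separable, simple, non-unital $C^*$-algebra has a perfect corona. It follows that the Calkin algebra has the pure extension property in a larger simple $C^*$-algebra which admits no conditional expectation onto it.
\end{abstract}
\maketitle

\section{Introduction}

Shultz proved that a $C^*$-algebra can be recovered from its pure states, once these are equipped with their transition probabilities, their orientation, and the weak-$*$ uniform structure \cite{Shultz} (see also \cite{Brown}). Concretely, let $\A$ be unital, let $P(\A)$ be its set of pure states, and let $z\A^{**}$ be the atomic part of its bidual. Then $b\in z\A^{**}$ belongs to $z\A$ exactly when the functions
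\[
 \phi\mapsto\phi(b),\qquad \phi\mapsto\phi(b^*b),\qquad \phi\mapsto\phi(bb^*)
\]
are uniformly continuous on $P(\A)$. The algebra is called \emph{perfect} if continuity suffices, as it does in Gelfand's theorem. Akemann and Shultz studied this property in \cite{AS}, in part because of its bearing on the noncommutative Stone--Weierstrass problem. Archbold showed that injective $C^*$-algebras are perfect \cite{Archbold}. Akemann, Anderson, and Pedersen completed the separable theory: a separable $C^*$-algebra is perfect exactly when the closure of its pure state space consists of atomic states \cite{AAPdiffuse}. Their source of imperfection, the diffuse sequence, turned out to be largely a separable phenomenon. These results leave open the case of the Calkin algebra, and of corona algebras in general, and we know of no published resolution.

In this paper we settle the question for all coronas of separable simple $C^*$-algebras: none of them is perfect (Theorem~\ref{corona}). The principal case is the Calkin algebra $\Q$. There we construct a positive contraction $b\in z\Q^{**}$ such that $b$ and $b^2$ are continuous on $P(\Q)$, and whose distance from $z\Q$ is $1/2$, the largest value possible (Theorem~\ref{calkin}). Many questions about $\Q$ are independent of ZFC, so we stress that no additional set-theoretic hypothesis is used. In particular, $b$ is not obtained by transfinite recursion. It is the supremum of an explicit increasing net of block-diagonal operators.

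The two cases require different arguments. For the corona of a non-elementary algebra, we adapt the idea of a diffuse sequence from \cite{AAPdiffuse}. This cannot be done for the compact operators, which form a perfect algebra. The proof for $\Q$ is instead finite-dimensional in nature. It combines large families of almost orthogonal vectors, placed in spaces of very different dimensions, with a matrix that almost commutes with a maximal chain of projections.

\section{Preliminaries}

\subsection{Conventions and Notation}

Ideals are closed and two-sided. States on a $C^*$-algebra are identified with their normal extensions to the bidual, and thereby also act on the multiplier algebra. We write $\K(\H)$ for the compact operators on $\H$, and $\|\cdot\|_{\ess}$ for the norm modulo compact operators. For vectors $\xi,\eta$, the symbol $\xi\eta^*$ denotes the operator $\langle\,\cdot\,,\eta\rangle\xi$. If $X$ is a subset of $\Lambda$, then $\chi_X$ is the projection of $\ell^2(\Lambda)$ onto $\ell^2(X)$. The image of $x\in\M$ in a quotient $\M/\J$ is written $\dot x$.

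\subsection{Perfect $C^*$-Algebras}

Let $\A$ be a unital $C^*$-algebra and let $z\in\A^{**}$ be the supremum of the minimal projections. Then $z$ is central, $\phi(z)=1$ for all $\phi\in P(\A)$, the pure states separate the points of $z\A^{**}$, and $x\mapsto zx$ is an injective $*$-homomorphism on $\A$.

\begin{definition}[\cite{Shultz,AS}]
Let $\A_c$ be the set of all $b\in z\A^{**}$ such that $b$, $b^*b$, and $bb^*$ are weak-$*$ continuous on $P(\A)$. We say that $\A$ is \textbf{perfect} if $\A_c=z\A$.
\end{definition}

The definition is usually stated with $P(\A)\cup\{0\}$. This makes no difference for unital algebras, where $0$ is an isolated point of that set. We will verify continuity through the following condition.

\begin{definition}\label{localdef}
A self-adjoint $b\in\A^{**}$ is \textbf{locally in $\A$} if for all $\phi\in P(\A)$ and $\eps>0$ there are $t=t^*\in\A$ and $a\in\A$ such that
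\[
 0\le a\le 1,\qquad \phi(a)=1,\qquad \|(b-t)a\|\le\eps.
\]
\end{definition}

\begin{lemma}\label{local}
If $b$ is locally in $\A$, then $zb\in\A_c$.
\end{lemma}

\begin{proof}
Fix $\phi$ and $\eps$, and choose $t,a$ as above. For a state $\psi$, put $\|x\|_\psi=\psi(x^*x)^{1/2}$. Then
\[
 \|b-t\|_\psi\le\|(b-t)a\|_\psi+\|(b-t)(1-a)\|_\psi\le\eps+\|b-t\|\,\psi(1-a)^{1/2},
\]
which is less than $2\eps$ for $\psi$ in a neighborhood of $\phi$. On that neighborhood, $\psi(b)$ and $\psi(b^2)^{1/2}$ are within $2\eps$ of the continuous functions $\psi(t)$ and $\psi(t^2)^{1/2}$, respectively. As $\eps$ is arbitrary, $b$ and $b^2$ are continuous at $\phi$.
\end{proof}

\subsection{Excision}

Pure states on the Calkin algebra need not be diagonalizable \cite{Koszmider}, and our arguments do not depend on any description of them. All that we use is the following theorem.

\begin{theorem}[\cite{AAPexcise}, Proposition 2.2]\label{excision}
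Let $\phi$ be a pure state on a $C^*$-algebra $\A$, let $\mathcal F\subseteq\A$ be finite, and let $\eps>0$. There is a positive contraction $a\in\A$ with $\phi(a)=1$ and $\|axa-\phi(x)a^2\|<\eps$ for all $x\in\mathcal F$.
\end{theorem}

\section{Main Results}

We treat the Calkin algebra first and the remaining coronas afterward. In both cases, the purity of the state at which we test continuity enters only through the next lemma.

\begin{lemma}\label{heavy}
Let $\J$ be an ideal of a unital $C^*$-algebra $\M$, and let $\phi\in P(\M/\J)$ and $\eps>0$. Suppose $e_1,\dots,e_k\in\M$ are positive and $\sum_\nu e_\nu\le1$. Then there is a contraction $a\in\M$ with $\dot a\ge0$ and $\phi(\dot a)=1$, such that $\|a^*e_\nu a\|\le\eps^2$ for all but at most $\eps^{-2}$ indices $\nu$.
\end{lemma}

\begin{proof}
We have $\phi(\dot e_\nu)<\eps^2$ for all but at most $\eps^{-2}$ indices. By Theorem~\ref{excision}, there is a positive contraction $a_0\in\M$ with $\phi(\dot a_0)=1$ and $\|\dot a_0\dot e_\nu\dot a_0\|<\eps^2$ whenever $\phi(\dot e_\nu)<\eps^2$. If $(u_\lambda)$ is an approximate unit for $\J$, then $\|x(1-u_\lambda)\|\to\|\dot x\|$ for every $x\in\M$. Applying this to $x=e_\nu^{1/2}a_0$, we see that $a=a_0(1-u_\lambda)$ works for large $\lambda$.
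\end{proof}

\subsection{The Calkin Algebra Is Not Perfect}

The construction has two finite-dimensional ingredients. The first is obtained by averaging a chain of projections, a device familiar from quasicentral approximate units \cite{Arveson}.

\begin{lemma}\label{matrix}
Let $m\ge4$ and $L=m^m$. There is a positive contraction $K_m$ on $\ell^2(\{1,\dots,L\})$ with the following properties.
\begin{enumerate}
\item[i.] $K_m$ fixes the constant vectors, and its diagonal entries are at most $1/m$.
\item[ii.] If $X\subseteq\{1,\dots,L\}$ contains at most $r$ of any $m$ consecutive integers, then $\|K_m\chi_X\|^2\le r/m$.
\item[iii.] If $X=\{s+1,\dots,L\}$ with $0\le s\le L$, then $\|K_m\chi_X-\chi_XK_m\|\le3/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le m$, partition $\{1,\dots,L\}$ into consecutive intervals of length $m^i$, and let $F_i$ be the projection onto the vectors that are constant on each of them. Then $F_1\ge F_2\ge\dots\ge F_m$. Put $K_m=\frac1m\sum_{i=1}^mF_i$. Each $F_i$ fixes the constants and $K_m\le F_1$, which gives (i). Since $K_m=K_mF_1$ and $\|F_1\chi_XF_1\|\le r/m$, we get (ii).

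In (iii) we may assume $0<s<L$. Let $B_i$ be the interval of the $i$th partition containing $s$. Let $\alpha_i$ and $\beta_i$ be $m^{-i/2}$ times the indicator functions of $B_i\setminus X$ and $B_i\cap X$, respectively. No other interval of the $i$th partition meets both $X$ and its complement, so
\[
 \chi_XF_i(1-\chi_X)=\beta_i\alpha_i^*.
\]
Both $\langle\alpha_i,\alpha_{i'}\rangle$ and $\langle\beta_i,\beta_{i'}\rangle$ lie between $0$ and $m^{-|i-i'|/2}\le2^{-|i-i'|}$. Hence both Gram matrices have norm at most $3$, and $\|\sum_i\beta_i\alpha_i^*\|\le3$. As $K_m$ is self-adjoint, the commutator in (iii) has the same norm as $\chi_XK_m(1-\chi_X)=\frac1m\sum_i\beta_i\alpha_i^*$.
\end{proof}

The second ingredient rests on the fact, familiar from the Johnson--Lindenstrauss lemma \cite{JL}, that $\bbC^d$ contains exponentially many almost orthogonal unit vectors. The proof is in Appendix~\ref{appendix}.

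\begin{lemma}\label{vectors}
Let $m,L,D$ be positive integers. There are a finite non-empty set $\Omega$, positive integers $d_1,\dots,d_L$, and unit vectors $v_j(\omega)\in\bbC^{d_j}$ for $1\le j\le L$ and $\omega\in\Omega$, such that with
\[
 D_j=D+d_1+\dots+d_{j-1},\qquad N_0=1,\qquad N_j=3mD_jN_{j-1},
\]
the following hold.
\begin{enumerate}
\item[i.] $|\langle v_j(\omega),v_j(\omega')\rangle|\le 1/(mN_j)$ whenever $\omega\ne\omega'$.
\item[ii.] For every operator $y$ on $\bigoplus_j\bbC^{d_j}$,
\[
 \Big|\frac1{|\Omega|}\sum_{\omega\in\Omega}\sum_{i\ne j}\langle yv_i(\omega),v_j(\omega)\rangle\Big|\le\|y\|.
\]
\end{enumerate}
\end{lemma}

For the rest of this subsection, let $\G_1,\G_2,\dots$ be mutually orthogonal finite-dimensional subspaces of a Hilbert space $\H$, with unbounded dimensions. Let $\M$ be a unital $C^*$-subalgebra of $B(\H)$ containing $\prod_nB(\G_n)$, and put
\[
 \A=\M/(\M\cap\K(\H)).
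\]
The case to keep in mind is $\M=B(\H)$.

We choose mutually orthogonal subspaces $\H_4,\H_5,\dots$ of $\H$ recursively. At stage $m$, apply Lemma~\ref{vectors} with $L=L_m:=m^m$ and $D=1+\sum_{m'<m}\dim\H_{m'}$. Denote the resulting objects by $\Omega_m$, $d_{m,j}$, $v_{m,j}(\omega)$, $D_{m,j}$, and $N_{m,j}$. Identify $\bigoplus_j\bbC^{d_{m,j}}$ with a subspace $\H_m=\bigoplus_j\H_{m,j}$ of some $\G_n$ that has not been used before. Then $\prod_mB(\H_m)\subseteq\M$. With the pairs $(m,j)$ ordered lexicographically,
\begin{equation}\label{earlier}
 \sum_{(m',j')<(m,j)}\dim\H_{m',j'}\le D_{m,j}.
\end{equation}

Let $\Lambda$ be the set of triples $(m,j,\omega)$ with $m\ge4$, $1\le j\le L_m$, and $\omega\in\Omega_m$. On
\[
 \ell^2(\Lambda)=\bigoplus_m\ell^2(\{1,\dots,L_m\})\otimes\ell^2(\Omega_m)
\]
we have the positive contraction $K=\bigoplus_mK_m\otimes1$. For $S\subseteq\Lambda$, write $S_{m,j}=\{\omega:(m,j,\omega)\in S\}$ and $S_{m,0}=\emptyset$.

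\begin{definition}
A set $S\subseteq\Lambda$ is \textbf{thin} if there is a constant $C$ such that
\[
 S_{m,j-1}\subseteq S_{m,j}\quad\text{and}\quad|S_{m,j}|\le CN_{m,j}\qquad(m\ge4,\ 1\le j\le L_m).
\]
\end{definition}

The union of two thin sets is thin, so the thin sets are directed by inclusion. For thin $S$, define $V_S:\ell^2(\Lambda)\to\H$ by sending the basis vector at $(m,j,\omega)$ to $v_{m,j}(\omega)$ if $(m,j,\omega)\in S$, and to $0$ otherwise. By Lemma~\ref{vectors}(i), the Gram matrix of $\{v_{m,j}(\omega):\omega\in S_{m,j}\}$ is within $C/m$ of the identity. Thus $V_S$ is bounded, and
\begin{equation}\label{isometry}
 V_S^*V_S-\chi_S\text{ is compact.}
\end{equation}
In particular, $\|V_S\|_{\ess}\le1$. For fixed $m$ and $\omega$, the set $\{j:(m,j,\omega)\in S\}$ is a final segment of $\{1,\dots,L_m\}$. So by Lemma~\ref{matrix}(iii),
\begin{equation}\label{commute}
 K\chi_S-\chi_SK\text{ is compact.}
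\end{equation}
The operators $V_SV_S^*$ and $V_SKV_S^*$ belong to $\prod_mB(\H_m)$. Let $p_S$ and $t_S$ be their respective images in $\A$.

\begin{lemma}\label{net}
Each $p_S$ is a projection, and $(t_S)$ is an increasing net of positive contractions. Its strong limit $b\in\A^{**}$ satisfies $bp_S=p_Sb=t_S$ for every thin $S$.
\end{lemma}

\begin{proof}
By \eqref{isometry}, $p_S$ is a projection, and clearly $0\le t_S\le p_S$. Let $S\subseteq S'$ be thin, so that $V_S=V_{S'}\chi_S$. By \eqref{isometry} and \eqref{commute}, modulo compact operators,
\[
 (V_{S'}KV_{S'}^*)(V_SV_S^*)\equiv V_{S'}K\chi_SV_S^*\equiv V_{S'}\chi_SKV_S^*=V_SKV_S^*.
\]
Hence $t_{S'}p_S=t_S$, and taking adjoints, $p_St_{S'}=t_S$. It follows that $t_S\le t_{S'}$. Passing to the limit in $S'$ gives the last assertion.
\end{proof}

\begin{proposition}\label{far}
For every $y\in\M$, we have $\|z(b-\dot y)\|\ge1/2$.
\end{proposition}

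\begin{proof}
We may assume $y=y^*$. By Lemma~\ref{vectors}(ii), applied to the compression of $y$ to $\H_m$, there is $\omega_m\in\Omega_m$ such that the orthonormal vectors $\eta_{m,j}=v_{m,j}(\omega_m)$ satisfy $\sum_{i\ne j}\langle y\eta_{m,i},\eta_{m,j}\rangle\le\|y\|$. Put $\xi_m=L_m^{-1/2}\sum_j\eta_{m,j}$, and define a functional of norm at most $2$ on $B(\H)$ by
\[
 f_m(x)=\langle x\xi_m,\xi_m\rangle-\frac1{L_m}\sum_j\langle x\eta_{m,j},\eta_{m,j}\rangle.
\]
Then $f_m(y)\le\|y\|/L_m$.

The set $S=\{(m,j,\omega_m):m\ge4,\ 1\le j\le L_m\}$ is thin, and $P=V_SV_S^*$ is the projection onto the closed span of the $\eta_{m,j}$. Thus $f_m(PyP)=f_m(y)$. By Lemma~\ref{matrix}(i), $f_m(V_SKV_S^*)\ge1-1/m$. Since $f_m\to0$ pointwise on $\K(\H)$, we conclude that $\|V_SKV_S^*-PyP\|_{\ess}\ge1/2$. By Lemma~\ref{net}, and because $x\mapsto zx$ is isometric on $\A$,
\[
 \|z(b-\dot y)\|\ge\|zp_S(b-\dot y)p_S\|=\|z(t_S-p_S\dot yp_S)\|=\|t_S-p_S\dot yp_S\|\ge\tfrac12.\qedhere
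\]
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{near}
The element $b$ is locally in $\A$.
\end{proposition}

\begin{proof}
Fix $\phi\in P(\A)$, $\eps>0$, and an integer $k\ge\eps^{-4}$. Let $q_{m,j}$ be the projection onto $\H_{m,j}$. For $1\le\nu\le k$, let $e_\nu\in\M$ be the sum of all $q_{m,j}$ with $j\equiv\nu\pmod k$, and let $a$ be given by Lemma~\ref{heavy}. Call $j$ \emph{light} if its residue $\nu$ satisfies $\|e_\nu a\|\le\eps$, and \emph{heavy} otherwise. The heavy integers fill at most $\eps^{-2}$ residue classes, and
\begin{equation}\label{light}
 \|q_{m,j}a\|\le\eps\qquad\text{for light }j.
\end{equation}

\emph{Step 1: removing subspaces of small dimension.} Let $r_{m,j}\le q_{m,j}$ be the projection onto
\[
 q_{m,j}aa^*\Big(\bigoplus_{(m',j')<(m,j)}\H_{m',j'}\Big),
\]
and let $w_{m,j}=q_{m,j}-r_{m,j}$. By \eqref{earlier}, $\rank r_{m,j}\le D_{m,j}$. By construction, $w_{m,j}aa^*w_{m',j'}=0$ when $(m',j')<(m,j)$. Taking adjoints, the same holds whenever the two pairs are distinct. Put
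\[
 e=\sum_{j\text{ heavy}}q_{m,j},\qquad w=\sum_{j\text{ light}}w_{m,j},\qquad r=\sum_{j\text{ light}}r_{m,j},
\]
where the sums also run over $m$. Then $e+w+r$ is the projection onto $\bigoplus_m\H_m$. The operator $waa^*w$ is block-diagonal, so \eqref{light} gives
\begin{equation}\label{wsmall}
 \|wa\|^2=\|waa^*w\|=\sup_{m,\ j\text{ light}}\|w_{m,j}a\|^2\le\eps^2.
\end{equation}

\emph{Step 2: choosing a thin set.} Define
\[
 R_{m,j}=\Big\{\omega\in\Omega_m:\|r_{m,j}v_{m,j}(\omega)\|^2\ge\frac1{mN_{m,j-1}}\Big\}.
\]
We claim that $|R_{m,j}|\le2mD_{m,j}N_{m,j-1}$. If not, choose $F\subseteq R_{m,j}$ with exactly $2mD_{m,j}N_{m,j-1}+1$ elements. Then $|F|\le N_{m,j}$, so the Gram matrix of $\{v_{m,j}(\omega):\omega\in F\}$ has norm at most $2$. This leads to the contradiction
\[
 2D_{m,j}<\sum_{\omega\in F}\|r_{m,j}v_{m,j}(\omega)\|^2
 =\Tr\Big(r_{m,j}\sum_{\omega\in F}v_{m,j}(\omega)v_{m,j}(\omega)^*\Big)\le2D_{m,j}.
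\]
Now define $S$ by $S_{m,j}=R_{m,1}\cup\dots\cup R_{m,j}$. By induction on $j$,
\[
 |S_{m,j}|\le N_{m,j-1}+2mD_{m,j}N_{m,j-1}\le N_{m,j},
\]
so $S$ is thin.

\emph{Step 3: the estimate.} Let $S'\supseteq S$ be thin, with constant $C$, and put $W=\chi_{S'\setminus S}V_{S'}^*$. Then $\|W\|_{\ess}\le1$ and $W=W(e+w+r)$. By \eqref{commute}, $t_{S'}-t_S$ is the image of $V_{S'}KW$ in $\A$. Therefore
\begin{equation}\label{three}
 \|(t_{S'}-t_S)\dot a\|\le\|KWe\|_{\ess}+\|KWwa\|_{\ess}+\|KWr\|_{\ess}.
\end{equation}

For the first term, note that $We=\chi_EW$, where $E=\{(m,j,\omega):j\text{ heavy}\}$. Among any $m$ consecutive integers, at most $\eps^{-2}(m/k+1)$ are heavy. By Lemma~\ref{matrix}(ii), $\|K\chi_E\|_{\ess}^2\le\eps^{-2}/k\le\eps^2$. So the first term is at most $\eps$. The second is at most $\eps$ by \eqref{wsmall}.

We show that the third term is zero. Split $S'\setminus S$ into
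\[
 X=\{(m,j,\omega)\in S'\setminus S:\omega\notin S'_{m,j-1}\},\qquad
 Y=\{(m,j,\omega)\in S'\setminus S:\omega\in S'_{m,j-1}\}.
\]
For fixed $m$ and $\omega$, there is at most one $j$ with $(m,j,\omega)\in X$. By Lemma~\ref{matrix}(ii), the $m$th block of $K\chi_X$ has norm at most $m^{-1/2}$, so $K\chi_X$ is compact. The operator $\chi_YV_{S'}^*r$ is a direct sum over the pairs $(m,j)$. Since $Y_{m,j}\subseteq S'_{m,j-1}\setminus R_{m,j}$, the squared norm of its $(m,j)$ summand is at most
\[
 \sum_{\omega\in Y_{m,j}}\|r_{m,j}v_{m,j}(\omega)\|^2\le\frac{CN_{m,j-1}}{mN_{m,j-1}}=\frac Cm.
\]
So this operator is compact too, and hence so is $KWr=K\chi_XV_{S'}^*r+K\chi_YV_{S'}^*r$.

Thus \eqref{three} gives $\|(t_{S'}-t_S)\dot a\|\le2\eps$, a bound which does not involve $C$. Taking the strong limit in $S'$ yields $\|(b-t_S)\dot a\|\le2\eps$.
\end{proof}

Combining Lemma~\ref{local} with Propositions~\ref{far} and~\ref{near}, we obtain:

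\begin{theorem}\label{calkin}
Let $\M\subseteq B(\H)$ be a unital $C^*$-algebra containing $\prod_nB(\G_n)$, where the $\G_n$ are mutually orthogonal finite-dimensional subspaces with unbounded dimensions. Let $\A=\M/(\M\cap\K(\H))$. Then $\A_c$ contains a positive contraction at distance $1/2$ from $z\A$. In particular, $B(\H)/\K(\H)$ is not perfect for any infinite-dimensional $\H$.
\end{theorem}

Since $B(\H)$ is injective, and so perfect by \cite{Archbold}, perfectness does not pass to quotients. We also get a complete answer for reduced products of matrix algebras.

\begin{corollary}
The algebra $\prod_nM_{k_n}/\bigoplus_nM_{k_n}$ is perfect if and only if $\sup_nk_n<\infty$.
\end{corollary}

\begin{proof}
If $(k_n)$ is unbounded, Theorem~\ref{calkin} applies. Otherwise the algebra is a finite direct sum of algebras $C(X,M_k)$ with $X$ compact. The atomic part of the bidual of $C(X,M_k)$ consists of the bounded functions $f:X\to M_k$. If such an $f$ is continuous on the pure states, then $x\mapsto\langle f(x)\xi,\xi\rangle$ is continuous for every $\xi$. By polarization, $f$ is continuous.
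\end{proof}

\subsection{Coronas of Non-Elementary Algebras Are Not Perfect}

In this subsection, $\D$ is a separable, simple, non-unital $C^*$-algebra that is not isomorphic to the compact operators. We let $\M$ be its multiplier algebra and put $\A=\M/\D$. Following the idea of \cite{AAPdiffuse}, we use sequences in $\D$ that concentrate at states which are far from pure.

We need three classical facts, all of which can be found in \cite{Dixmier}. First, $\D$ has two inequivalent irreducible representations $\pi$ and $\sigma$. Both are faithful, and their ranges contain no non-zero compact operator. Second, by Glimm's lemma, the vector states of $\pi$ are weak-$*$ dense in the states of $\D$. Third, by Kadison's transitivity theorem, given a vector $\eta$ in the space of $\pi$ and finitely many vectors in the space of $\sigma$, there is a positive contraction $d\in\D$ such that $\pi(d)\eta=\eta$ and $\sigma(d)$ annihilates the latter vectors.

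Since $\D$ is non-unital, $0$ is a limit point of the spectrum of a strictly positive element. Functional calculus of that element provides positive contractions $h_{n,j}$ (for $1\le j\le n$), $g_n$, and $u_n$ in $\D$ such that:
\begin{itemize}
\item the $h_{n,j}$ are mutually orthogonal, and $\sigma(h_{n,j})$ fixes a unit vector $\xi_{n,j}$;
\item the $g_n$ are mutually orthogonal, and $g_nh_{n,j}=h_{n,j}$;
\item $(u_N)$ is an approximate unit, with $u_Ng_n=g_n$ for $n\le N$ and $u_Ng_n=0$ for $n>N$.
\end{itemize}
If $y_n\in g_n\D g_n$ is a bounded sequence, then $\sum_ny_n$ converges strictly in $\M$ and has norm $\sup_n\|y_n\|$. Define states
\[
 \psi_n=\frac1n\sum_{j=1}^n\langle\sigma(\,\cdot\,)\xi_{n,j},\xi_{n,j}\rangle.
\]
Fix a map $i\mapsto n(i)$ on $\bbN$ that takes each value at infinitely many even $i$ and at infinitely many odd $i$. Fix also a dense sequence $(x_l)$ in $\D$ that is closed under adjoints and contains every $u_N$.

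\begin{lemma}\label{sequence}
There are positive contractions $c_i\in g_{n(i)}\D g_{n(i)}$ and states $\rho_i$ on $\D$, with $\rho_i(c_i)=1$, such that:
\begin{enumerate}
\item[i.] $\|c_ix_lc_i-\psi_{n(i)}(x_l)c_i^2\|\le2^{-i}$ for $l\le i$;
\item[ii.] $\psi_n(x_l^*c_i^2x_l)=0$ for $l,n\le i$;
\item[iii.] $\|c_{i'}x_lc_i\|\le2^{-i}$ whenever $\max(l,n(i))\le i'<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $c_{i'}$ has been chosen for $i'<i$. Write $\psi=\psi_{n(i)}$, $g=g_{n(i)}$, and $h=\sum_jh_{n(i),j}$. Let $\mathcal F$ consist of the $x_l$ with $l\le i$, together with the elements $x_l^*c_{i'}^2x_l$ for $l,i'$ as in (iii). By (ii), $\psi$ vanishes on the latter elements. So (i) and (iii) will follow from
\begin{equation}\label{goal}
 \|c_i(x-\psi(x))c_i\|\le4^{-i}\qquad(x\in\mathcal F).
\end{equation}

Choose unit vectors $\eta_\lambda$ whose vector states for $\pi$ converge to $\psi$. Since $\psi(h)=1$, we have $\|\pi(h)\eta_\lambda-\eta_\lambda\|\to0$. Normalizing $\pi(h)\eta_\lambda$ for a large $\lambda$, we obtain a unit vector $\eta$ with $\pi(g)\eta=\eta$, whose vector state $\rho_i$ is within $4^{-i}/2$ of $\psi$ on $\mathcal F$. The state $\rho_i$ is pure.

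Choose a positive contraction $d\in\D$ with $\pi(d)\eta=\eta$ and $\sigma(dgx_l)\xi_{n,j}=0$ for $l,n\le i$ and $j\le n$. For $x\in\mathcal F$, the element $dg(x-\rho_i(x))gd$ lies in the kernel of $\rho_i$. By Theorem~\ref{excision}, there is a positive contraction $a$ with $\rho_i(a)=1$ such that $s=adg$ satisfies
\[
 \|s(x-\rho_i(x))s^*\|\le4^{-i}/2\qquad(x\in\mathcal F).
\]
Put $c_i=s^*s$. Then \eqref{goal} holds, $\rho_i(c_i)=\|\pi(s)\eta\|^2=1$, and (ii) follows from the choice of $d$.
\end{proof}

Call $S\subseteq\bbN$ \textbf{locally finite} if $i\mapsto n(i)$ is finite-to-one on $S$. For finite $F\subseteq\bbN$, let $C_F$ be the row $(c_i)_{i\in F}$. For $x\in\M$, define an $F\times F$ matrix over $\D$ by
\[
 \Delta_F(x)=C_F^*xC_F-\operatorname{diag}\big(\psi_{n(i)}(x)c_i^2\big)_{i\in F}.
\]

\begin{lemma}\label{tail}
For all $x=x^*\in\M$ and $\eps>0$, there is a locally finite set $S$ such that $\|\Delta_F(x)\|\le\eps$ for every finite $F$ disjoint from $S$.
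\end{lemma}

\begin{proof}
For $N\in\bbN$ and $y\in\M$, let
\[
 \theta_N(y)=\lim_{I\to\infty}\sup\big\{\|\Delta_F(y)\|:F\subseteq\{i\ge I:n(i)\le N\}\text{ finite}\big\}.
\]
We first show that $\theta_N=0$. Fix $l$. For $I$ large, Lemma~\ref{sequence}, applied to $x_l$ and $x_l^*$, shows that the $(i,i')$ entry of $\Delta_F(x_l)$ has norm at most $2^{-\max(i,i')}$. Hence $\theta_N(x_l)=0$. For the sets $F$ under consideration, $\Delta_F(1)=\Delta_F(u_N)$, so $\theta_N(1)=0$. Since $\|C_F\|^2\le1+\|\Delta_F(1)\|$, it follows that $\theta_N(y)\le2\|y\|$. The seminorm $\theta_N$ therefore vanishes on $\D$. It vanishes on $\M$ because $\Delta_F(y)=\Delta_F(u_Nyu_N)$.

Let $\delta=\eps/7$. Choose $0=N_0<N_1<N_2<\cdots$ with $\|u_{N_k}x(1-u_{N_{k+1}})\|\le2^{-k}\delta$ for $k\ge1$. Then choose $I_1\le I_2\le\cdots$ such that
\[
 \|\Delta_F(x)\|\le2^{-k}\delta\quad\text{and}\quad\|C_F\|^2\le2
\]
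for all finite $F\subseteq\{i\ge I_k:n(i)\le N_{k+1}\}$. Put $G_k=\{i:N_{k-1}<n(i)\le N_k\}$, and let $S=\bigcup_k\{i\in G_k:i<I_k\}$. This set is locally finite.

Let $F$ be finite and disjoint from $S$. Write $F_k=F\cap G_k$ and $F_k'=\bigcup_{k'\ge k+2}F_{k'}$. The $F_k\times F_k$ and $F_k\times F_{k+1}$ blocks of $\Delta_F(x)$ are submatrices of $\Delta_{F_k\cup F_{k+1}}(x)$, so each has norm at most $2^{-k}\delta$. The $F_k\times F_k'$ block equals
\[
 C_{F_k}^*\,u_{N_k}x(1-u_{N_{k+1}})\,C_{F_k'}.
\]
By orthogonality of the $g_n$, we have $\|C_{F_k'}\|^2\le2$, so this block has norm at most $2^{1-k}\delta$. These blocks and their adjoints account for all of $\Delta_F(x)$. Summing over $k$ gives $\|\Delta_F(x)\|\le(1+2+4)\delta=\eps$.
\end{proof}

\begin{theorem}\label{corona}
The corona of a separable, simple, non-unital $C^*$-algebra is never perfect.
\end{theorem}

\begin{proof}
By Theorem~\ref{calkin}, it suffices to consider $\D$ as above. Apply Lemma~\ref{tail} with $x=1$ and $\eps=1/2$. Let $E$ and $O$ be the sets of even and of odd integers outside the resulting locally finite set. For finite $F\subseteq E$ and $i\in O$,
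\begin{equation}\label{gram}
 \|C_F\|^2\le\tfrac32\qquad\text{and}\qquad\|c_iC_F\|\le\tfrac12.
\end{equation}
So for locally finite $S\subseteq E$, the sum $T_S=\sum_{i\in S}c_i^2$ converges strictly and has norm at most $3/2$. Its images $t_S\in\A$ form a bounded increasing net. Let $b\in\A^{**}$ be the strong limit.

We show that $b$ is locally in $\A$. Fix $\phi\in P(\A)$, $\eps>0$, and an integer $k\ge\eps^{-4}$. Let $e_\nu$ be the strict sum of all $h_{n,j}$ with $j\equiv\nu\pmod k$, and let $a$ be given by Lemma~\ref{heavy}. If $\|a^*e_\nu a\|\le\eps^2$ and $j\equiv\nu$, then
\[
 \|\sigma(a^*)\xi_{n,j}\|=\|\sigma(a^*e_\nu^{1/2})\xi_{n,j}\|\le\eps.
\]
At most $\eps^{-2}(n/k+1)$ indices $j\le n$ are not of this kind. Hence
\[
 \psi_n(aa^*)\le\eps^2+\eps^{-2}\Big(\frac1k+\frac1n\Big)\le3\eps^2\qquad(n\ge k).
\]
Apply Lemma~\ref{tail} to $aa^*$ with tolerance $\eps^2$, and let $S$ be the intersection of the resulting set with $E$. Let $S\subseteq S'\subseteq E$ be locally finite. For finite $F\subseteq\{i\in S'\setminus S:n(i)\ge k\}$, we have $\|C_F^*aa^*C_F\|\le4\eps^2$, and so $\|C_FC_F^*a\|\le3\eps$ by \eqref{gram}. The finitely many $i\in S'$ with $n(i)<k$ contribute an element of $\D$. Therefore $\|(t_{S'}-t_S)\dot a\|\le3\eps$, and in the limit $\|(b-t_S)\dot a\|\le3\eps$. By Lemma~\ref{local}, $zb\in\A_c$.

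Suppose that $zb=z\dot y$ for some $y=y^*\in\M$. Note that $\rho_i(y)-\psi_{n(i)}(y)=\rho_i(\Delta_{\{i\}}(y))$. By Lemma~\ref{tail}, we can therefore choose $i_n\in E$ and $i_n'\in O$ with $n(i_n)=n(i_n')=n$ and
\[
 |\rho_{i_n}(y)-\rho_{i_n'}(y)|\le\tfrac12.
\]
Let $\rho$ and $\rho'$ be the limits on $\M$ of $\rho_{i_n}$ and $\rho_{i_n'}$ along a free ultrafilter. They vanish on every $u_N$, so they define states on $\A$, and $|\rho(\dot y)-\rho'(\dot y)|\le1/2$.

For $S=\{i_n:n\in\bbN\}$ we have $z\dot y\ge zt_S$. Hence $\dot y\ge t_S$, and $\rho(\dot y)\ge\rho(t_S)\ge1$. On the other hand, let $c=\sum_nc_{i_n'}$. By \eqref{gram} and the orthogonality of the $g_n$, we have $\|cT_{S'}c\|\le1/4$ for every locally finite $S'\subseteq E$. Since $\rho'(\dot c)=1$,
\[
 \rho'(\dot y)=\rho'(\dot c\dot y\dot c)\le\|\dot c\dot y\dot c\|=\|z\dot cb\dot c\|\le\tfrac14.
\]
This contradiction shows that $zb\notin z\A$.
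\end{proof}

\subsection{Extensions and Symmetries of Pure States}

A unital $C^*$-inclusion $\A\subseteq\B$ has the \textbf{pure extension property} if each pure state on $\A$ has exactly one state extension to $\B$. When $\A$ is abelian, this forces the existence of a conditional expectation onto $\A$ \cite{Anderson,ABG}. The algebras above behave differently.

\begin{corollary}\label{pep}
Let $\A$ be one of the quotient algebras in Theorem~\ref{calkin} or Theorem~\ref{corona}. There is an inclusion $\A\subseteq\B$ with the pure extension property and no conditional expectation. If $\A$ is simple, in particular if $\A=\Q$, then $\B$ is simple.
\end{corollary}

\begin{proof}
In both cases we found $b$ locally in $\A$ with $zb\notin z\A$. Identify $\A$ with $z\A$, and let $\B=C^*(\A,zb)\subseteq z\A^{**}$.

Suppose $\Pi$ is a representation of $\B$, and $\eta$ is a unit vector whose vector state restricts to a pure state $\psi$ on $\A$. Choose $t_\eps$ and $a_\eps$ for $\psi$ as in Definition~\ref{localdef}. Then $\Pi(a_\eps)\eta=\eta$, so
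\begin{equation}\label{determined}
 \Pi(zb)\eta=\lim_{\eps\to0}\Pi(t_\eps)\eta.
\end{equation}
Now let $\varPhi$ be a state on $\B$ extending $\phi\in P(\A)$, with GNS representation $\Pi$ and cyclic vector $\xi$. The subspace $\overline{\Pi(\A)\xi}$ carries the irreducible GNS representation of $\phi$, so \eqref{determined} applies to each of its unit vectors. This subspace is thus invariant under $\Pi(zb)$, and the action of $\Pi(zb)$ on it is determined by $\phi$. Hence $\varPhi$ is unique.

If $\mathbb E:\B\to\A$ were a conditional expectation, uniqueness would give $\phi(\mathbb E(zb))=\phi(zb)$ for all $\phi\in P(\A)$, and so $zb\in\A$. Finally, let $\A$ be simple and let $\mathcal I$ be a proper ideal of $\B$. Then $\A$ embeds in $\B/\mathcal I$, so the unique extension of every pure state on $\A$ vanishes on $\mathcal I$. These extensions separate the points of $\B$, so $\mathcal I=0$.
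\end{proof}

The pure extension property implies that the embedding of $\A$ in its injective envelope has a unique unital completely positive extension to $\B$ (see \cite{KM} or \cite[Appendix A.1]{PSZ}). For the inclusions above, this unique pseudo-expectation does not take its values in $\A$.

Our last result shows that for the Calkin algebra, the uniform structure cannot be replaced by the topology in Shultz's description of isomorphisms.

\begin{corollary}
There is a homeomorphism of $P(\Q)$ that is implemented by a unitary in each irreducible representation (and so preserves transition probabilities and orientation), but is not induced by any automorphism of $\Q$.
\end{corollary}

\begin{proof}
Take $\Q\subseteq\B$ from Corollary~\ref{pep}. The unique extension map from $P(\Q)$ to the compact state space of $\B$ has closed graph, so it is continuous. For real $s$, let $U_s=\exp(is\,zb)\in\B$, and define $\gamma_s(\phi)(x)=\phi(U_s^*xU_s)$ for $x\in\Q$. Then $\gamma_s$ is a continuous self-map of $P(\Q)$ with inverse $\gamma_{-s}$. In each irreducible representation, it is implemented by the image of $U_s$.

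If every $\gamma_s$ were induced by an automorphism, then $U_s^*\Q U_s\subseteq\Q$ for all $s$. Differentiating at $s=0$, we would find that $zb$ implements a derivation of $\Q$. Derivations of simple unital $C^*$-algebras are inner \cite{Sakai}, so $zb-x$ would commute with $\Q$ for some $x\in\Q$. Then $zb-x$ would be central in $z\Q^{**}$, hence in the simple algebra $\B$, and so a scalar. This contradicts $zb\notin\Q$.
\end{proof}

\section{Concluding Remarks and Open Questions}

We have shown that the corona of a separable simple non-unital $C^*$-algebra is imperfect. In the case of $\Q$, the obstruction is a definable family of compatible pieces $t_S$ that cannot be assembled into a single operator. In this respect it resembles the analytic gap that Zamora-Avil\'es found among the projections of $\Q$ \cite{ZA}. The additional feature here is that the obstruction disappears near every pure state.

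Corollary~\ref{pep} does not give a counterexample to the Stone--Weierstrass conjecture, since we have not shown that pure states on $\B$ restrict to pure states on $\Q$.

\begin{question}
If $\Q\subseteq\B$ is a unital inclusion and $\Q$ separates the pure states of $\B$, must $\B=\Q$?
\end{question}

Simplicity cannot just be dropped from Theorem~\ref{corona}, because abelian $C^*$-algebras are perfect.

\begin{question}
Which separable $C^*$-algebras have perfect coronas? In particular, can a non-zero separable stable $C^*$-algebra have one?
\end{question}

\appendix

\section{Almost Orthogonal Vectors}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{vectors}]
Let $\ell$ be a large integer, and let $\Omega$ have $2^\ell$ elements. Define $d_j=4\ell m^2N_j^2$ recursively. This makes sense because $N_j$ depends only on $m$, $D$, and $d_1,\dots,d_{j-1}$. With $m,L,D$ fixed, each $d_j$ is a polynomial in $\ell$, and so is $d=d_1+\dots+d_L$. Choose the vectors $v_j(\omega)$ independently and uniformly from $\{\pm d_j^{-1/2}\}^{d_j}$.

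For $\omega\ne\omega'$, the inner product $\langle v_j(\omega),v_j(\omega')\rangle$ is an average of $d_j$ independent random signs. By Hoeffding's inequality \cite{Hoeffding}, its modulus exceeds $\tau=1/(mN_j)$ with probability at most $2\exp(-d_j\tau^2/2)=2e^{-2\ell}$. There are at most $L4^\ell/2$ choices of $j$ and $\{\omega,\omega'\}$. So (i) fails with probability at most $L(4/e^2)^\ell$.

For (ii), put
\[
 Z_\omega=\sum_{i\ne j}v_i(\omega)v_j(\omega)^*,\qquad Z=\frac1{|\Omega|}\sum_{\omega\in\Omega}Z_\omega.
\]
The expression to be estimated is $|\Tr(yZ)|$, so it suffices that the trace norm $\|Z\|_1$ be at most $1$. The $Z_\omega$ are independent, have mean zero, and have Hilbert--Schmidt norm at most $L$. So the mean of $\|Z\|_2^2$ is at most $L^22^{-\ell}$. Since $\|Z\|_1^2\le d\|Z\|_2^2$, Markov's inequality shows that (ii) fails with probability at most $dL^22^{-\ell}$.

Both bounds tend to $0$ as $\ell\to\infty$, so some choice satisfies (i) and (ii).
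\end{proof}

\end{document}
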